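\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem-M}{Main Theorem}
\newtheorem*{corollary-C}{Corollary for Coercive Potentials}
\newtheorem*{theorem-S}{Stable Version}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[Dense periodic optimization for CMS via two cycles]{Dense periodic
optimization for countable Markov shifts via two cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[] 
\end{indented}

\begin{abstract}
This note gives a short elementary proof of the theorem of Garibaldi and Gomes
on dense periodic optimization for transitive Markov shifts over countable
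alphabets. We truncate the potential to finitely many coordinates and raise it
slightly along two cycles of the resulting graph. The argument needs no
assumption on the Aubry set, applies to all potentials of summable variation,
and yields the existence of the periodic maximizing measure as well as its
uniqueness.

\vspace{0.6pc}
\noindent{\it Keywords\,}:
Countable Markov Shift, Ergodic Optimization, Maximum Mean Cycle,
Periodic Measure, Summable Variation.

\vspace{0.6pc}
\noindent{\it Mathematics Subject Classification number\/}:
37A05, 37B10, 05C38.
\end{abstract}

\section{Introduction and Main Results}
\label{section-introduction}

Ergodic optimization asks which invariant probabilities give the largest
average to a prescribed function; see \cite{Jen} for a survey. For hyperbolic
dynamics and regular functions, the expected answer is that there is typically
just one, carried by a periodic orbit. Over a finite alphabet, this was
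established by Bousch \cite{Bou} for the Walters class, by Contreras, Lopes and
Thieullen \cite{CLT} for a subclass of H\"older functions, and by Contreras
\cite{Con} for the Lipschitz class. Another proof of the last result is due to
Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ}.

Over a countable alphabet there may be no maximizing measure at all, and much
of the literature seeks conditions under which one exists
\cite{JMU, BF, Vel, GGS, FG}. A denseness theorem for periodic optimization in
this setting was obtained by Garibaldi and Gomes \cite{GG}. They develop the
Ma\~n\'e potential and the Peierls barrier, construct a sub-action, select a
periodic orbit by means of a lemma from \cite{HLMXZ}, and finish with shadowing
estimates. Our purpose is to show that their theorem follows from a few lines
about weighted graphs. The only outside results we use are Poincar\'e's
recurrence theorem and Birkhoff's ergodic theorem.

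We keep the setting of \cite{GG}. The space $\Sigma$ consists of the sequences
$x = (x_0, x_1, \ldots)$ of non-negative integers whose consecutive symbols are
allowed by a given zero-one matrix, and $\sigma$ is the left shift. Fix
$\lambda \in (0,1)$ and put $d(x,y) = \lambda^\ell$, where $\ell$ is the least
index with $x_\ell \neq y_\ell$. The cylinder $[w]$ is the set of points that
begin with the word $w$, and $w$ is admissible if $[w] \neq \emptyset$. For
$A : \Sigma \to \mathbb{R}$, write
\[
\fl
\Var_\ell(A) = \sup \{ A(x) - A(y) : d(x,y) \leq \lambda^\ell \},
\qquad
\Var_k^\infty(A) = \sum_{\ell \geq k} \Var_\ell(A).
\]
A potential is a continuous function $A : \Sigma \to \mathbb{R}$ with
$\sup A < +\infty$. It has summable variation if $\Var_1^\infty(A) < +\infty$.
It is locally H\"older continuous if, for some constant $H$, one has
$\Var_\ell(A) \leq H \lambda^\ell$ for all $\ell \geq 1$. As in \cite{GG},
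perturbations are measured by
\[
\| A - B \|_{\sv} = \| A - B \|_\infty + \Var_1^\infty(A - B).
\]
Finally, $\beta_A$ is the supremum of $\int A \, \rmd\mu \in [-\infty, +\infty)$
over the $\sigma$-invariant probabilities $\mu$, and those that attain it are
called maximizing.

We prove the following statement.

\begin{theorem-M}
Suppose that the countable Markov shift $(\Sigma, \sigma)$ is topologically
transitive. For every potential $A$ of summable variation and every
$\varepsilon > 0$, one can find a locally H\"older continuous potential $B$,
with $\| A - B \|_{\sv} < \varepsilon$, that has exactly one maximizing measure.
This measure is supported on a periodic orbit.
\end{theorem-M}

This contains the main theorem of \cite{GG}. There, $A$ is assumed to be locally
H\"older continuous, with a non-empty compact invariant subset in its Aubry set.
The conclusion, for the same distance, is that $B$ has at most one maximizing
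measure, which is periodic if it exists. As observed in \cite{GG}, the
assumption on the Aubry set amounts to the existence of a compactly supported
maximizing measure. It excludes, for example, $A(x) = -1/(1 + x_0)$ on the full
shift, which has no maximizing measure \cite{FG}. The statement above also
contains the version in \cite[Appendix~A]{GG}, where existence is deduced from
\cite{GGS} under an extra condition on $\Sigma$.

A potential $A$ is called coercive if $\sup A|_{[i]} \to -\infty$ as
$i \to \infty$. Since $B - A$ is bounded, we recover the corollary of \cite{GG}
as well.

\begin{corollary-C}
In the Main Theorem, if $A$ is coercive, then so is $B$.
\end{corollary-C}

The outline of our proof is that of Bousch \cite{Bou}: approximate $A$ by a
function of finitely many coordinates, for which optimization becomes the search
for a cycle of largest mean weight in a graph. This translation is classical,
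and is also the starting point of \cite{BZ, DLZ}. A finite graph has a best
cycle, but an infinite one need not. What we add is Lemma~\ref{lemma-two-cycles},
which creates one. A small reward along a first cycle rules out all long cycles.
Among cycles of bounded length, a small reward along an almost optimal one then
makes it optimal. The first step is in the spirit of the denseness of strong
positive recurrence, proved by Cyr and Sarig \cite{CS}, and of the gap
conditions at infinity in \cite{Vel, GGS}. The second is an elementary instance
of the idea behind Ekeland's variational principle \cite{Eke}.

Section~\ref{section-cycles} contains two lemmas on cycles, from which the Main
Theorem is deduced in Section~\ref{section-proof}. Appendix~A, which is not
needed for the proof, shows that the maximizing measure of $B$ survives small
perturbations.

\section{Cycles and Mean Weights}
\label{section-cycles}

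\subsection{The Graph of Words}

Fix $k \geq 2$. Consider the directed graph whose vertices are the admissible
words of length $k-1$ and whose edges are the admissible words of length $k$,
the edge $w_0 \ldots w_{k-1}$ going from $w_0 \ldots w_{k-2}$ to
$w_1 \ldots w_{k-1}$. By the Markov property, reading the successive subwords of
length $k$ identifies the points of $\Sigma$ with the infinite paths in this
graph.

A \emph{cycle} is a closed path whose edges start at pairwise distinct vertices.
We regard it as a set of edges. Transitivity provides a closed path, and a
shortest one is a cycle, so cycles exist. A \emph{weight} is a real function $f$
on the edges that is bounded from above. We also view it as the potential
$x \mapsto f(x_0 \ldots x_{k-1})$. Its mean over a cycle $C$ is
\[
m_f(C) = \frac{1}{|C|} \sum_{e \in C} f(e).
\]

Going round $C$ forever defines a periodic orbit. The uniform probability
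$\mu_C$ on this orbit satisfies $\int f \, \rmd\mu_C = m_f(C)$. Let $[C]$ be the
union of the cylinders $[e]$ with $e \in C$. Exactly one edge of $C$ leaves each
vertex of $C$, so a path that uses only edges of $C$ must go round $C$. This has
two consequences.
\begin{enumerate}
\item[(a)] Every cycle $D \neq C$ has an edge outside $C$.
\item[(b)] The only invariant probability $\mu$ with $\mu[C] = 1$ is $\mu_C$.
Indeed, $\mu$-almost every point has all its iterates in $[C]$, and so lies on
the periodic orbit.
\end{enumerate}

The first lemma is standard. It says that cycles control all invariant measures.

\begin{lemma} \label{lemma-measures}
Let $f$ be a weight with $m_f(D) \leq \gamma$ for every cycle $D$. Then
$\int f \, \rmd\mu \leq \gamma$ for every invariant probability $\mu$.
\end{lemma}

\begin{proof}
A closed path that is not a cycle splits, at a repeated vertex, into two shorter
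closed paths. By induction on the length, the sum of $f - \gamma$ along any
closed path is at most $0$. By Poincar\'e's theorem, applied to each of the
countably many cylinders of length $k-1$, the path of $\mu$-almost every $x$
returns infinitely often to its initial vertex. At each return time $n$, we get
$\frac{1}{n} \sum_{j=0}^{n-1} f(\sigma^j x) \leq \gamma$. If $f$ is
$\mu$-integrable, Birkhoff's theorem says that these averages converge almost
everywhere to a function with the same integral as $f$, and the claim follows.
Otherwise $\int f \, \rmd\mu = -\infty$.
\end{proof}

\subsection{Creating a Best Cycle}

We write $\one_C$ for the weight equal to $1$ on the edges of $C$ and to $0$
elsewhere.

\begin{lemma} \label{lemma-two-cycles}
Given a weight $a$ and $\delta > 0$, there are cycles $C_0$ and $C$, possibly
equal, such that the weight
\[
c = a + 2\delta \, \one_{C_0} + \delta \, \one_C
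\]
satisfies $m_c(D) \leq m_c(C)$ for every cycle $D$.
\end{lemma}

\begin{proof}
Let $\alpha = \sup_D m_a(D)$, which is finite, and choose $C_0$ with
$m_a(C_0) > \alpha - \delta$. Put $b = a + 2\delta \, \one_{C_0}$ and
$L = 2 |C_0|$. A cycle uses each edge of $C_0$ at most once, so
\begin{equation} \label{equation-long}
\fl
|D| > L \quad \Longrightarrow \quad
m_b(D) \leq \alpha + 2\delta \, \frac{|C_0|}{|D|} < \alpha + \delta < m_b(C_0).
\end{equation}
Now let $\alpha' = \sup_D m_b(D)$, and choose $C$ with
\[
m_b(C) \geq m_b(C_0) \qquad \mbox{and} \qquad m_b(C) > \alpha' - \delta / L.
\]
Note that $m_c(C) = m_b(C) + \delta$. Let $D \neq C$ be a cycle. If $|D| > L$,
then \eref{equation-long} gives
\[
m_c(D) \leq m_b(D) + \delta < m_b(C_0) + \delta \leq m_c(C).
\]
If $|D| \leq L$, then by (a) a proportion at least $1/L$ of the edges of $D$
lies outside $C$, and therefore
\[
m_c(D) \leq \alpha' + \delta \, (1 - 1/L) < m_b(C) + \delta = m_c(C).
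\]
In both cases the required inequality holds.
\end{proof}

\section{Denseness of Periodic Optimization}
\label{section-proof}

\begin{proof}[Proof of the Main Theorem]
The sequence $\Var_\ell(A)$, $\ell \geq 1$, is non-increasing and summable, so
$k \, \Var_k(A) \to 0$ as $k \to \infty$. Choose $k \geq 2$, and then
$\delta > 0$, such that
\[
k \, \big( \Var_k(A) + 4\delta \big) + \Var_k^\infty(A) < \varepsilon.
\]
Apply Lemma~\ref{lemma-two-cycles} to the weight $a(e) = \sup A|_{[e]}$ on the
words of length $k$. With the resulting $C_0$, $C$ and $c$, define
\[
B = c + \delta \, \one_C = a + 2\delta \, \one_{C_0} + 2\delta \, \one_C.
\]

We first estimate the perturbation. Since $0 \leq a - A \leq \Var_k(A)$, the
function $B - A$ takes its values in $[0, \Var_k(A) + 4\delta]$. The length of
this interval bounds each of the $k$ numbers $\| B - A \|_\infty$ and
$\Var_\ell(B - A)$, $1 \leq \ell < k$. For $\ell \geq k$, we have
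$\Var_\ell(B) = 0$, and hence $\Var_\ell(B - A) = \Var_\ell(A)$. Summing, we
obtain $\| A - B \|_{\sv} < \varepsilon$. Moreover, $B$ is bounded from above,
its variations of order $\ell \geq k$ vanish, and those of order
$1 \leq \ell < k$ are at most $\Var_1(A) + \varepsilon$. Thus $B$ is a locally
H\"older continuous potential.

Let now $\mu$ be an invariant probability. Lemmas~\ref{lemma-measures}
and~\ref{lemma-two-cycles} give $\int c \, \rmd\mu \leq m_c(C)$, so that
\begin{equation} \label{equation-gap}
\fl
\int B \, \rmd\mu \leq m_c(C) + \delta \, \mu[C]
= \int B \, \rmd\mu_C - \delta \, \big( 1 - \mu[C] \big).
\end{equation}
By (b), $\mu[C] < 1$ whenever $\mu \neq \mu_C$. Hence $\mu_C$ is maximizing for
$B$, and no other measure is.
\end{proof}

\begin{remark}
The proof relies on the denseness of functions of finitely many coordinates for
$\| \cdot \|_{\sv}$, the distance in which the theorem of \cite{GG} is stated.
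If $\Var_\ell(A) \leq H \lambda^\ell$ for $\ell \geq 1$, and
$\lambda < \theta < 1$, the estimates above also give
\[
\Var_\ell(B - A) \leq
\big( H (\lambda / \theta)^k + 4\delta \, \theta^{-k} \big) \, \theta^\ell
\qquad \mbox{for all } \ell \geq 1.
\]
Taking $k$ large and then $\delta$ small, we can thus make $B - A$ small in any
given H\"older norm of lower exponent. We claim nothing for $\theta = \lambda$.
The perturbation built in \cite{GG} is small in that sense too, although this is
not part of the statement there, and our argument does not give a new proof of
the Lipschitz theorem of Contreras \cite{Con}.
\end{remark}

\section{Appendix A - Stability of the Periodic Maximizer}

Inequality \eref{equation-gap} upgrades denseness to an open and dense property.
The argument is the usual locking of periodic orbits, known in the compact case
from \cite{YH, Bou}.

\begin{theorem-S}
Let $B$, $C$ and $\delta$ be as in Section~\ref{section-proof}, and put
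$p = |C|$. If $\| g \|_{\sv} < \delta / (p^2 + 1)$, then $\mu_C$ is the only
maximizing measure of $B + g$. Consequently, among the potentials of summable
variation, those with a unique and periodic maximizing measure contain an open
and dense set.
\end{theorem-S}

\begin{proof}
List the edges of $C$ in order as $e_j$, $j \in \mathbb{Z}/p\mathbb{Z}$, and let
$y_j$ be the point of the periodic orbit in $[e_j]$. Take an invariant
probability $\mu \neq \mu_C$, so that $t = 1 - \mu[C] > 0$.

A point $x \in [e_j]$ other than $y_j$ leaves $[C]$ at a first time $n \geq 1$.
Then $d(x, y_j) \leq \lambda^n$, so $g(x) \leq g(y_j) + \Var_n(g)$. For each
$n$, the points of $[C]$ with exit time $n$ lie in
$\sigma^{-n}(\Sigma \setminus [C])$, a set of measure $t$. Hence
\[
\int g \, \rmd\mu \leq \sum_j \mu[e_j] \, g(y_j)
+ t \, \Var_1^\infty(g) + t \, \| g \|_\infty.
\]
Next, $\sigma$ maps $[e_j]$ into $[e_{j+1}] \cup (\Sigma \setminus [C])$, so
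$\mu[e_j] \leq \mu[e_{j+1}] + t$. The $p$ numbers $\mu[e_j]$ therefore differ
from one another by at most $(p-1) \, t$. Their average is $(1-t)/p$, whence
$| \mu[e_j] - 1/p | \leq p \, t$. It follows that
\[
\int g \, \rmd\mu
\leq \int g \, \rmd\mu_C + (p^2 + 1) \, t \, \| g \|_{\sv}
< \int g \, \rmd\mu_C + \delta \, t.
\]
Adding \eref{equation-gap}, we get
$\int (B + g) \, \rmd\mu < \int (B + g) \, \rmd\mu_C$.
\end{proof}

\end{document}
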